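\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Otop}{\overline{\mc{O}}_{\rm top}}
\newcommand{\otop}{\overline{\mf{o}}_{\rm top}}

\begin{document}

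\title{Automorphism growth in free products and in finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all growth rates of an automorphism of a finitely generated free product, up to bi-Lipschitz equivalence, in terms of its restrictions to the factors. No irreducibility is assumed, and nothing is assumed about growth in the factors. We also determine exactly which growth rates occur for automorphisms of finitely presented groups. In particular, there are finitely presented groups with automorphisms of intermediate growth, or with transcendental stretch factor. This settles several questions of Fioravanti.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, word length $|\cdot|$ and conjugacy length $\|\cdot\|$. Consider $\varphi\in\Aut(G)$ and its outer class $\phi\in\Out(G)$. For positive sequences, write $a_n\preceq b_n$ if $a_n/b_n$ is bounded, and $a_n\sim b_n$ if $b_n/a_n$ is bounded as well. A \emph{growth rate} is a $\sim$--class $[a_n]$ with $a_n\succeq 1$. As $g$ varies in $G$, the rates $[1+|\varphi^n(g)|]$ form a set $\mc{G}(\varphi)$, and the rates $[1+\|\phi^n(g)\|]$ form a set $\mf{g}(\phi)$. These sets are bounded above, respectively, by the \emph{top rates}
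\[ \Otop(\varphi):=\Big[\max_{s\in S}|\varphi^n(s)|\Big],\qquad \otop(\phi):=\Big[\min_{x\in G}\max_{s\in S}|x\varphi^n(s)x^{-1}|\Big]. \]

For free groups, all these rates have the form $[n^p\lambda^n]$ by work of Levitt \cite{Lev}. Coulon, Hilion, Horbez and Levitt extended this to toral relatively hyperbolic groups \cite{CHHL}. To pass from one-ended groups to their free products, they use that conjugacy classes and certain twisted products, called \emph{palangres}, all grow in this way in the factors.

Fioravanti \cite{Fio26} considered free products on whose factors the automorphism is either sub-polynomial or \emph{docile} (see Section~\ref{sub:general}). He showed that this alternative is inherited by the free product \cite[Corollary~5.3]{Fio26}. For fully irreducible automorphisms, he also determined the form of the exponential rates in $\mf{g}(\phi)$, provided that all rates in the factors are sub-polynomial or of the form $[n^p\lambda^n]$ \cite[Proposition~5.2]{Fio26}.

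Our first result removes all of these hypotheses. An \emph{affine rate} of $\phi$ is a rate of the form
\[ \big[1+|A^{\lfloor n/r\rfloor}(g)|\big],\qquad\text{where } A(x)=a\varphi^r(x)b,\quad a,b,g\in G,\quad r\geq 1. \]
These are the growth rates of the palangres of the powers of $\varphi$. They form a set $\mc{A}(\phi)\supseteq\mc{G}(\varphi)$, which only depends on $\phi$.

\begin{thmintro}\label{thm:A}
Let $G=G_1\ast\dots\ast G_k\ast F_m$ be finitely generated, with $G_i\neq\{1\}$ and $k+m\geq 2$. Let $\varphi\in\Aut(G)$ preserve the conjugacy class of each $G_i$, with restrictions $\phi_i\in\Out(G_i)$, and set $\mc{P}:=\{[1]\}\cup\bigcup_i\mc{A}(\phi_i)$. There exist a finite set $\Lambda\subseteq\R_{\geq 1}$ of weak Perron numbers and a {\bf finite} set $\mc{E}$ of growth rates of the form
\begin{equation}\label{eq:form}
\Big[\sum_{j=0}^n (n-j+1)^p\lambda^{n-j}a_j\Big],\qquad \lambda\in\Lambda,\quad 0\leq p<k+m,\quad [a_n]\in\mc{P},
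\end{equation}
with $p$ an integer, such that the following hold.
\begin{enumerate}
\item Each rate in $\mc{G}(\varphi)$ is a finite sum of elements of $\mc{P}\cup\mc{E}$. So is $[\|\phi^n(g)\|]$, for every $g\neq 1$ not conjugate into any $G_i$.
\item Each rate in $\mc{A}(\phi)$ is a finite sum of elements of $\mc{P}$ and rates of the form~\eqref{eq:form}.
\item If $\phi$ is fully irreducible and the decomposition is non-sporadic, there is a single rate $\mf{e}=[\sum_{j\leq n}\lambda^{n-j}b_j]$, with $\lambda>1$ and $[b_n]$ a finite sum of elements of $\mc{P}$, such that all rates $[\|\phi^n(g)\|]$ in~(1) are finite sums of elements of $\mc{P}\cup\{\mf{e}\}$.
\item Writing $\otop(\phi)=[\tau_n]$, we have $[\tau_n]\preceq\Otop(\varphi)\preceq[\tau_0+\dots+\tau_n]$.
\end{enumerate}
\end{thmintro}

Applied to a Grushko decomposition, the theorem covers a power of every automorphism of $G$. Conjugacy classes meeting $G_i$ simply have their growth rate in $\mf{g}(\phi_i)$. Affine rates cannot be avoided (Remark~\ref{rmk:needed}), and both bounds in part~(4) are attained (Example~\ref{ex:unsound}).

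\begin{corintro}\label{cor:B}
In the setting of Theorem~\ref{thm:A}, consider one of these properties of a rate $[a_n]$:
\begin{enumerate}
\item[(a)] it is sub-polynomial, or equal to $[n^p\mu^n]$ for some $p\in\N$ and $\mu>1$;
\item[(b)] it is sub-polynomial, or at least exponential;
\item[(c)] the limit $\lim_n a_n^{1/n}$ exists.
\end{enumerate}
Suppose that it holds throughout each $\mf{g}(\phi_i)$, and throughout $\mc{G}(\psi)$ whenever $\psi$ represents a positive power of some $\phi_i$. Then it holds throughout $\mf{g}(\phi)\cup\mc{A}(\phi)$, and in particular throughout $\mc{G}(\varphi)$.
\end{corintro}

Case~(a) extends the dichotomy in \cite[Proposition~5.2(3)]{Fio26} to reducible automorphisms and to word length. Note that our hypothesis explicitly includes the powers of the $\phi_i$.

One may ask how much is gained by allowing arbitrary growth in the factors. Coulon \cite{Cou} constructed finitely \emph{generated} groups with automorphisms of intermediate growth, prescribing the logarithm of the growth rate up to multiplicative constants. A construction of Bridson gives finitely presented examples with exotic sub-polynomial rates \cite[Example~2.8]{Fio26}. Whether intermediate growth can occur in finitely presented groups was left open in \cite{Fio25,Fio26}. We give a complete characterisation, in the spirit of Olshanski\u{\i}'s theorem on subgroup distortion \cite{Ols}.

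Call $h\colon\Z\to\Z_{>0}$ \emph{admissible} if the set $\{(n,N)\mid h(n)\leq N\}$ is recursively enumerable and, for some constant $C$ and all $n,N$, we have
\[ h(n\pm1)\leq Ch(n),\qquad \#\{j\in\Z\mid h(j)\leq N\}\leq C^N. \]

\begin{thmintro}\label{thm:C}
Let $\mf{a}\neq[1]$ be a growth rate.
\begin{enumerate}
\item Some automorphism of a finitely presented group has $\mf{a}\in\mc{G}(\varphi)$ if and only if $\mf{a}=[h(n)]$ for an admissible function $h$. The same is true for $\mf{g}(\phi)$.
\item Some automorphism of a finitely presented group has $\mf{a}=\Otop(\varphi)$ if and only if $\mf{a}=[h(n)]$ for an admissible, submultiplicative function $h$. The same is true for $\otop(\phi)$.
\end{enumerate}
\end{thmintro}

In Section~\ref{sub:examples}, we give finitely presented counterexamples to all seven items of \cite[Question~2.7]{Fio26}. The first two items ask about $\mc{G}(\varphi)$ and $\mf{g}(\phi)$ together, and our counterexample to these only concerns $\mc{G}(\varphi)$.

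\smallskip
{\bf On the proofs.}
The induction on factor systems and the bookkeeping of vertex-group elements along a train track follow \cite{Fio26}. The use of palangres, and their analysis through pairs of elements of the mapping torus acting on an invariant tree, come from \cite{CHHL}. To run such an analysis when there is no invariant splitting, we build a non-Archimedean tree out of a train track. It refines the limit $\R$--tree of \cite{GJLL} and is close in spirit to the limit pretrees of \cite{Mut}. Theorem~\ref{thm:C} rests on an equivariant variant of Higman's rope trick \cite{Hig}.

\section{Growth rates}

\subsection{General properties}\label{sub:general}

Growth rates are added termwise, and finitely many terms of a sequence can always be ignored. Following \cite{Fio26}, a rate is \emph{sub-polynomial} if it is $\preceq[n^p]$ for some $p$. It is \emph{tame} if it equals $[a_n\mu^n]$ with $\mu>1$ and $a_n$ weakly increasing and sub-polynomial. An automorphism is \emph{docile} if $\Otop(\varphi)$ is tame and equals $\otop(\phi)$.

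We call $\mf{a}=[a_n]$ \emph{steady} if $a_{n+1}\sim a_n$. Since automorphisms are bi-Lipschitz, the top rates and all rates in $\mf{g}(\phi)\cup\mc{A}(\phi)$ are steady. For any $r\geq1$, a steady rate is determined by its \emph{sample} $\mf{a}^{(r)}:=[a_{rn}]$. Sampling gives a bijection $\mc{A}(\phi)\to\mc{A}(\phi^r)$.

For $\lambda\geq1$, define an additive operator on growth rates by
\[ \Sm_\lambda[a_n]:=\Big[\sum_{j=0}^n\lambda^{n-j}a_j\Big]. \]
Convolving geometric sequences, we see that the rate in~\eqref{eq:form} is $\Sm_\lambda^{p+1}[a_n]$, and that
\begin{equation}\label{eq:absorb}
\Sm_\lambda\Sm_\mu=\Sm_\mu\Sm_\lambda=\Sm_\lambda\qquad\text{for } 1\leq\mu<\lambda.
\end{equation}
If $\mf{a}$ is steady, then so is $\Sm_\lambda\mf{a}$, and summing in blocks of length $r$ gives $(\Sm_\lambda\mf{a})^{(r)}=\Sm_{\lambda^r}(\mf{a}^{(r)})$. These observations will allow us to replace automorphisms by their powers.

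\subsection{Affine rates}

Let $\Gamma=G\rtimes\langle t\rangle$ be the mapping torus, where $tgt^{-1}=\varphi(g)$. Elements of $Gt^r$ have \emph{height} $r$, and $\Gamma^+$ is the set of elements of positive height. For $\alpha,\beta\in\Gamma^+$ of the same height $r$, set
\[ \mf{d}(\alpha,\beta):=\big[1+|\alpha^{\lfloor n/r\rfloor}\beta^{-\lfloor n/r\rfloor}|\big]. \]
By steadiness, $\mf{d}(\alpha^j,\beta^j)=\mf{d}(\alpha,\beta)$ for $j\geq1$. We can thus extend $\mf{d}$ to all pairs in $\Gamma^+$ by taking powers of equal height. The maps $x\mapsto a\varphi^r(x)b$ are exactly the maps $x\mapsto\alpha x\beta^{-1}$ with $\alpha,\beta\in Gt^r$, and $\alpha^ng\beta^{-n}=\alpha^n(g\beta g^{-1})^{-n}g$. Hence $\mc{A}(\phi)$ is the set of values of $\mf{d}$, and
\begin{equation}\label{eq:word}
[1+|\varphi^n(g)|]=\mf{d}(t,gtg^{-1}).
\end{equation}

A \emph{germ} in a $G$--set is a sequence $x=(x_n)$, defined for large $n$ and considered up to eventual equality. The group $\Gamma$ acts on germs by
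\[ (gt^r\cdot x)_n:=\varphi^n(g)\,x_{n+r}. \]
A germ is \emph{periodic} if it is fixed by an element of $\Gamma^+$.

\begin{lem}\label{lem:affine}
Let $\alpha,\beta\in\Gamma^+$ have height $r$.
\begin{enumerate}
\item If $x,y$ are germs in $G$ fixed by $\alpha,\beta$ respectively, then $[1+|x_n^{-1}y_n|]=\mf{d}(\alpha,\beta)$.
\item There are a representative $\psi$ of $\phi^r$ and $\mf{v}\in\mc{G}(\psi)$ with $\mf{v}\preceq\mf{d}(\alpha,\beta)^{(r)}\preceq\Sm_1\mf{v}$.
\end{enumerate}
\end{lem}
\begin{proof}
The equation $\alpha x=x$ reads $x_{n+r}=t^{n+r}\alpha^{-1}t^{-n}x_n$. So, for $0\leq i<r$ and large $n$, we have $x_{rn+i}=t^{rn+i}\alpha^{-n}t^{-i}c_i$ with $c_i\in G$ independent of $n$. The same applies to $y$, which gives $x_{rn+i}^{-1}y_{rn+i}=c_i^{-1}\varphi^i(\alpha^n\beta^{-n})c_i'$ and proves~(1).

Part~(2) is the telescoping argument from the proof of \cite[Proposition~5.2]{Fio26}. If $\psi$ is conjugation by $\beta$ and $u_n=\alpha^n\beta^{-n}$, then $u_n^{-1}u_{n+1}=\psi^n(\alpha\beta^{-1})$. Both inequalities follow, as $[1+|u_n|]$ is steady.
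\end{proof}

\begin{rmk}\label{rmk:needed}
Let $A(x)=a\varphi(x)b$, and extend $\varphi$ to $G\ast\langle s\rangle$ by $s\mapsto bsa$. Then $\varphi^n(gs)$ is conjugate to $A^n(g)s$, whose conjugacy length is $1+|A^n(g)|$. Thus any description of growth in free products has to involve affine rates of the factors.
\end{rmk}

\section{Free products}

A \emph{free splitting} of $G$ is a minimal simplicial $G$--tree $T$ with at least one edge, on whose unoriented edges $G$ acts freely. Given $G=G_1\ast\dots\ast G_k\ast F_m$, the conjugates of the $G_i$ form a \emph{factor system} $\mc{F}$, which is \emph{sporadic} if $(k,m)$ is $(2,0)$ or $(1,1)$. An outer automorphism preserving $\mc{F}$ is \emph{fully irreducible} if no positive power preserves a strictly larger factor system other than $\{G\}$.

\subsection{Weights}

Let $T$ be a free splitting of a finitely generated group $G$. Equivariantly replace each vertex by a locally finite Cayley graph of its stabiliser. We get a connected graph with a free cocompact $G$--action, in which the edges of $T$ are separating. For edges $e,e'$ of $T$, let $\rho(e,e')$ be the combinatorial distance between their midpoints in this graph. This $G$--invariant metric has the following properties.
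\begin{enumerate}
\item[(W1)] For fixed $e,e'$, the functions $1+\rho(ge,g'e')$ and $1+|g^{-1}g'|$ are bi-Lipschitz equivalent.
\item[(W2)] If a geodesic of $T$ crosses $e,e',e''$ in this order, then $\rho(e,e'')=\rho(e,e')+\rho(e',e'')$.
\item[(W3)] If $e$ lies on the axis of a loxodromic $g$, then $\rho(e,ge)=\min_{e'}\rho(e',ge')$, and this equals $\|g\|$ up to a uniform multiplicative constant.
\end{enumerate}
Property~(W3) follows from the other two, since $\rho(e,g^je)=j\rho(e,ge)$ for $j\geq1$.

Each direction at a point of $T$ points into a unique edge, so $\rho$ is also defined on pairs of directions. The \emph{weight} $W(\sigma)$ of a nondegenerate segment is the value of $\rho$ on its two inward-pointing \emph{end directions}. By~(W2), the weight of a subdivided segment is the sum of the weights of its parts and of the values of $\rho$ on the turns between them. By~(W1) and Lemma~\ref{lem:affine}(1), germs of directions $\delta,\delta'$ fixed by $\alpha,\beta\in\Gamma^+$ satisfy
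\begin{equation}\label{eq:rho}
[1+\rho(\delta_n,\delta_n')]=\mf{d}(\alpha,\beta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(4)]
Only the upper bound needs proof. If $G$ is infinite dihedral, a power of $\varphi$ is inner and $\Otop(\varphi)\preceq[n]$. Otherwise, let $T$ be a free splitting whose nontrivial vertex groups form $\mc{F}$. We can assume that $S$ contains two non-commuting loxodromics, and then so does each $\varphi^n(S)$.

\smallskip
{\bf Claim.} \emph{If non-commuting loxodromics $g,h$ both move edges $e,e'$ by at most $D$ in the metric $\rho$, then $\rho(e,e')\leq 10D$.}

\smallskip\noindent
\emph{Proof of claim.}
The geodesic from $e$ to $ge$ contains an edge of the axis of $g$. So there are edges $a,a'$ on this axis within $D$ of $e,e'$ respectively, and similarly edges $b,b'$ on the axis of $h$. The number of edges shared by the two axes is at most the sum of the combinatorial translation lengths, as otherwise a commutator of $g^{\pm1}$ and $h^{\pm1}$ would fix an edge. By~(W3), the shared edges therefore have $\rho$--diameter $\leq2D$. Each edge between $a$ and $a'$ is shared, or else within $2D$ of $a$ or $a'$. Consecutive edges on an axis are within $D$ of each other. Hence $\rho(a,a')\leq 8D$.
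\hfill$\blacksquare$

\smallskip
Choose edges $e_n$ whose displacement under $\varphi^n(S)$ is $\preceq\tau_n$. Writing the elements of $S$ as words in $\varphi(S)$, we see that the displacement of $e_{n+1}$ under $\varphi^n(S)$ is $\preceq\tau_{n+1}\sim\tau_n$. The claim gives $\rho(e_n,e_{n+1})\preceq\tau_n$. Thus the displacement of $e_0$ under $\varphi^n(S)$ is $\preceq\tau_0+\dots+\tau_n$.
\end{proof}

\begin{rmk}
It follows that, in Theorem~\ref{thm:A}, tameness of $\Otop(\varphi)=[\sigma_n]$ already implies docility. Indeed, there is then $C$ such that $\sigma_n\leq C\mu^{-K}\sigma_n+C\sum_{n-K<j\leq n}\tau_j$ for all $K$ and $n$. Taking $K$ large gives $\sigma_n\preceq\tau_n$.
\end{rmk}

\subsection{Train tracks}

\begin{defn}
Let $T$ be a free splitting with a $G$--invariant length metric $d$, such that $\varphi$ preserves each conjugacy class of vertex groups. A \emph{train track} for $\varphi$ is a map $f\colon T\to T$ that takes vertices to vertices, satisfies $f(gx)=\varphi(g)f(x)$, and is of one of two kinds:
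\begin{enumerate}
\item $f$ is a simplicial isometry of $T$, in which case we set $\lambda:=1$;
\item the transition matrix of $f$ is irreducible with Perron--Frobenius eigenvalue $\lambda>1$, and each $f^n$ multiplies distances within each edge by $\lambda^n$.
\end{enumerate}
\end{defn}

We use the following standard facts.

\begin{thm}\label{thm:tt}
Let $G,\varphi$ be as in Theorem~\ref{thm:A}, with factor system $\mc{F}$.
\begin{enumerate}
\item If $\phi$ is fully irreducible, then $\varphi$ has a train track whose nontrivial vertex groups form $\mc{F}$. If $\mc{F}$ is non-sporadic, then $\lambda>1$.
\item In general, a positive power of $\varphi$ has a train track in which the $G_i$ are elliptic.
\end{enumerate}
\end{thm}

In the sporadic case of~(1), the one-edge splitting is invariant. The non-sporadic case is the free product version \cite{CT,FM,Lym} of the theorem of Bestvina and Handel \cite{BH}. Part~(2) follows by enlarging $\mc{F}$. See \cite[Section~1]{DL} and \cite[Section~5]{Fio26} for these reductions and for the inequality $\lambda>1$.

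Fix a train track $f$. Its iterates act on directions, and they are injective on each $G$--orbit of directions. They are also injective on the set of points with nontrivial stabiliser, since $G_{f(v)}=\varphi(G_v)$ for such points. Finally, $f$ is a quasi-isometry, so there is a \emph{bounded cancellation constant} $C$ such that $f([x,y])$ always lies within $C$ of $[f(x),f(y)]$.

An \emph{$f$--orbit} is a germ of points or directions with $x_{n+1}=f(x_n)$. The group $\Gamma$ permutes $f$--orbits. A germ is \emph{discrete} if its terms lie in finitely many $G$--orbits. Discrete $f$--orbits are periodic: if $x_{N+r}=gx_N$, then $\varphi^{-N}(g^{-1})t^r$ fixes $x$.

If $\lambda=1$, set $\mf{t}=\mf{e}:=[1]$. If $\lambda>1$, set
\[ \mf{t}:=\sum_{\{\delta,\delta'\}}\big[\rho(f^n\delta,f^n\delta')\big],\qquad \mf{e}:=\Sm_\lambda\mf{t}, \]
summing over the turns at the interior vertices of the segments $f(e)$, for one edge $e$ in each $G$--orbit. These rates are steady by~\eqref{eq:rho}.

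\begin{lem}\label{lem:edges}
For every edge $e$, we have $[1+W(f^n(e))]=\mf{e}$.
\end{lem}
\begin{proof}
We can assume that $\lambda>1$. The rates on the left are steady by~\eqref{eq:rho}. For any edges $e,e'$, some $f^j(e)$ contains a translate of $e'$, so these rates all coincide. Let $\mathbf{w}_n$ be the vector of the weights $W(f^n(e))$, indexed by the $G$--orbits of edges. Subdividing $f(e)$ into edges gives $\mathbf{w}_{n+1}=M\mathbf{w}_n+\mathbf{b}_n$, where $M$ is the transition matrix and the sum of the entries of $\mathbf{b}_n\geq0$ represents $\mf{t}$. If $\mathbf{l}$ is a positive left eigenvector of $M$, we obtain $\mathbf{l}\mathbf{w}_n=\sum_{j<n}\lambda^{n-1-j}\,\mathbf{l}\mathbf{b}_j$, which represents $\mf{e}$.
\end{proof}

The next lemma is classical for free groups \cite{BH,BFH}. We include a proof because $T$ need not be locally finite. A turn is \emph{illegal} if an iterate of $f$ identifies its two directions, and a segment is \emph{legal} if it contains no illegal turns.

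\begin{lem}\label{lem:split}
There is $r\geq1$ with the following property. For any distinct $f$--orbits of vertices $v,w$, there are $N\in\N$ and discrete $f$--orbits $v=z^0,z^1,\dots,z^q=w$ that subdivide $[v_n,w_n]$ into nondegenerate segments for all $n\geq N$. Each piece $\sigma_n=[z^i_n,z^{i+1}_n]$ is of one of two kinds:
\begin{enumerate}
\item[(L)] $\sigma_N$ lies in an edge, and so $\sigma_n=f^{n-N}(\sigma_N)$;
\item[(N)] $\sigma_{N+r}$ is a $G$--translate of $\sigma_N$, as an oriented segment.
\end{enumerate}
In both cases, the end directions of the $\sigma_n$ form $f$--orbits.
\end{lem}
\begin{proof}
This is clear if $\lambda=1$, so let $\lambda>1$. The images of the maximal legal subsegments of $[v_n,w_n]$ are legal and cover $[v_{n+1},w_{n+1}]$. So the number of these subsegments does not increase, and we only consider $n$ large enough that it is constant.

Let $\ell^i_n$ be the length of the $i$--th maximal legal subsegment. Let $c^i_n\leq C$ be the length of the overlap of its image with that of the next one, with the value $0$ at the two ends of $[v_n,w_n]$. No image is covered by its neighbours, as the count would then drop. Hence removing the overlaps leaves exactly the maximal legal subsegments of $[v_{n+1},w_{n+1}]$, and
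\[ \ell^i_{n+1}=\lambda\ell^i_n-c^{i-1}_n-c^i_n>0. \]
Set $L^i_n:=\sum_{j\geq0}\lambda^{-j-1}c^i_{n+j}\leq C/(\lambda-1)$. Then $L^i_{n+1}=\lambda L^i_n-c^i_n$ and $\ell^i_n\geq L^{i-1}_n+L^i_n$. Moreover, $L^i_n>0$ at each illegal turn.

Let $\eta^i_n\subseteq[v_n,w_n]$ be the subsegment of radius $L=L^i_n$ around the $i$--th illegal turn. The map $f$ takes its end directions to those of $\eta^i_{n+1}$. Parametrising its halves from the centre by $p,p'\colon[0,L]\to T$, we have
\begin{equation}\label{eq:nielsen}
\text{an iterate of $f$ identifies $p(s)$ and $p'(s)$}\iff s<L.
\end{equation}

We claim that there are only finitely many $G$--orbits of segments satisfying~\eqref{eq:nielsen} with $L\leq C/(\lambda-1)$. Consider $s=0$ and the boundedly many $s\in(0,L)$ for which $p(s)$ or $p'(s)$ is a vertex. At each such $s$, the forward directions of $p$ and $p'$ are identified by an iterate of $f$. By injectivity on $G$--orbits of directions, either one determines the other up to finitely many choices. For $s=0$, we are at a vertex, and there are finitely many choices for the direction of $p$ modulo $G$. For $s>0$, the distinct points $p(s),p'(s)$ are identified by an iterate of $f$, so one of them has trivial stabiliser and hence finite valence. Thus, modulo $G$, there are finitely many possibilities for the edge paths followed by $p$ and $p'$. These determine $L$ by~\eqref{eq:nielsen}, which proves the claim.

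The $G$--orbit of $\eta^i_n$ determines that of $\eta^i_{n+1}$. So there is a uniform $r$ with $\eta^i_{N+r}\in G\cdot\eta^i_N$ for large $N$, and these are the pieces of kind~(N). The remaining parts of $[v_N,w_N]$ are legal, and we cut them at all vertices to get the pieces of kind~(L).
\end{proof}

\subsection{The inductive step}

Let $V_1,\dots,V_l$ represent the conjugacy classes of nontrivial vertex groups of $T$. The normaliser $\Gamma_i$ of $V_i$ in $\Gamma$ is the mapping torus of $\phi|_{V_i}$. As $V_i$ is a retract of $G$, the function $\mf{d}$ of $\Gamma_i$ is the restriction of that of $\Gamma$. This subsection proves the following.

\begin{prop}\label{prop:step}
For every finite set $\Sigma\subseteq\Gamma^+$, there are finite sets $\Sigma_i\subseteq\Gamma_i^+$ with the following properties. Let $\mc{N}$ be the set of finite sums of $[1]$ and of rates $\mf{d}(\gamma,\gamma')$, where $\gamma,\gamma'$ are $V_i$--conjugates of elements of the same $\Sigma_i$.
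\begin{enumerate}
\item We have $\mf{t}\in\mc{N}$.
\item If $g\in G$ is loxodromic in $T$, then $[\|\phi^n(g)\|]$ lies in $\mc{N}$ or in $\mc{N}+\mf{e}$.
\item There are rates $\mf{q}_\alpha\in\mc{N}$, for $\alpha\in\Sigma$, such that the following holds. If $\alpha',\beta'$ are $G$--conjugates of $\alpha,\beta\in\Sigma$, then $\mf{d}(\alpha',\beta')$ is the sum of an element of $\mc{N}$ and some (possibly none) of the rates $\mf{e}$, $\Sm_1[1]$, $\Sm_1\mf{q}_\alpha$, $\Sm_1\mf{q}_\beta$.
\end{enumerate}
\end{prop}

We first replace $\varphi$, $f$ and the elements of $\Sigma$ by suitable powers, and all rates (including $\mf{t}$ and $\mf{e}$) by their samples. We can thus assume that $\Sigma\subseteq Gt$ and that Lemma~\ref{lem:split} holds with $r=1$. Lemma~\ref{lem:edges} remains true, and irreducibility of the transition matrix will not be used again.

Let $\LL$ be the real vector space of germs of sequences $c\lambda^n+c'$, totally ordered by eventual comparison. Let $\vartheta$ be its order-preserving automorphism given by the shift $n\mapsto n+1$. For germs of points $x,y$, write $d(x,y)$ for the germ of $d(x_n,y_n)$. Lemma~\ref{lem:split} shows that $d(v,w)\in\LL$ for all $f$--orbits of vertices $v,w$.

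Define $X$ as the set of germs $x$ for which there are $f$--orbits of vertices $v,w$ with $x_n\in[v_n,w_n]$ and $d(v,x)\in\LL$. In any tree, a point $x\in[v,w]$ satisfies
\[ d(u,x)=\max\{d(u,v)-d(x,v),\ d(u,w)-d(x,w)\}\qquad\text{for all $u$.} \]
Applying this twice, we see that all distances in $X$ lie in $\LL$. In particular, a betweenness relation among three points of $X$ holds either for all large $n$ or for no large $n$. If $x\in[v,w]$ and $y\in[v',w']$, then $x,y$ lie on a segment from one of $v,w$ to one of $v',w'$. Hence $X$ contains every germ between $x$ and $y$ whose distance from $x$ is in $\LL$, and it is closed under medians.

In other words, $X$ is an $\LL$--tree. The group $\Gamma$ acts on it, with $d(\gamma x,\gamma y)=\vartheta^jd(x,y)$ if $\gamma$ has height $j$. A nontrivial element of $G$ fixes at most one point of $X$.

For distinct $x,y\in X$, let $\overrightarrow{xy}$ be the germ of the initial directions of the segments $[x_n,y_n]$. Call an element of $Gt$ \emph{elliptic} if it fixes a point of $X$; such a point is discrete. For each elliptic $\alpha\in\Sigma$, choose an $\alpha$--fixed germ of directions based at an $\alpha$--fixed point of $X$ (any choice of one term determines all later ones). Let $\mc{D}$ consist of the $G$--translates of these finitely many germs, and of all $\overrightarrow{xy}$ with $x,y\in X$ discrete.

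\begin{lem}\label{lem:pairs}
The sets $\Sigma_i$ can be chosen so that, for all $\delta,\delta'\in\mc{D}$, the rate $[1+\rho(\delta_n,\delta'_n)]$ lies in $\mc{N}\cup(\mc{N}+\mf{e})$. It lies in $\mc{N}$ if $\delta,\delta'$ have the same basepoint.
\end{lem}
\begin{proof}
Call a segment of $X$ \emph{short} if an element of $\Gamma^+$ fixes it pointwise. Its weight is then bounded, by~\eqref{eq:rho}. If $\lambda>1$, call a segment \emph{long} if its end directions are periodic, its length is $\succeq\lambda^n$, and its $n$--th term lies in $f^{n-N}(e)$ for a fixed edge $e$ and a fixed $N$. For a large enough fixed $N'$, the $n$--th term then eventually contains the $f^{n-N'}$--image of an edge. So long segments have weight $\sim\mf{e}$, by Lemma~\ref{lem:edges}.

\smallskip
{\bf Step~1.} \emph{If $x,y\in X$ are distinct and discrete, then finitely many discrete points cut $[x,y]$ into short and long segments.}

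Embed $[x,y]$ in a segment between $f$--orbits of vertices, and subdivide the latter as in Lemma~\ref{lem:split}. Pieces of kind~(N) are short.

Let $\sigma$ be a piece of kind~(L). Each of its end directions is a discrete $f$--orbit, so it is fixed by some $\gamma=gt^j\in\Gamma^+$. If $\lambda=1$, then $\gamma$ fixes $\sigma$ pointwise and we are done. Let $\lambda>1$. The legal segments $\sigma_n$ and $\varphi^n(g)\sigma_{n+j}$ share an end direction, and $f$ takes this pair of segments to the next such pair. So the length of their overlap tends to infinity, and $\gamma$ fixes all points of $\sigma$ at constant distance from that end.

Suppose that $x$ lies in a piece of kind~(L), at distance $c\lambda^n+c'$ from its initial point. The point of the piece at distance $c\lambda^n$ is an $f$--orbit. It is discrete, being at constant distance from $x$. We subdivide the piece there, and do the same for $y$. Now cut each piece of kind~(L) at a large constant distance from its two ends. This gives two short segments and a long one, and the long one contains neither $x$ nor $y$. Step~1 follows. In particular, all elements of $\mc{D}$ are periodic.

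\smallskip
{\bf Step~2.} \emph{The case when $\delta,\delta'$ have the same basepoint $x$.}

Let $\gamma,\gamma'\in\Gamma^+$ have equal height and fix $\delta,\delta'$ respectively. Then $\gamma^{-1}\gamma'\in G_x$. If $G_x$ is trivial, the rate is $\mf{d}(\gamma,\gamma)=[1]$. If $1\neq g\in G_x$, then $x_n$ is the unique fixed point of $\varphi^n(g)$. Translating by $G$, we can then assume that $x$ is the $f$--orbit of the vertex fixed by some $V_i$. Thus $G_x=V_i$, and the $\Gamma$--stabiliser of $x$ lies in $\Gamma_i$.

Each germ $\overrightarrow{xy}$ equals $\overrightarrow{xw}$ for an $f$--orbit of vertices $w$, so it is an $f$--orbit by Lemma~\ref{lem:split}. There are finitely many $f$--orbits of directions at vertices modulo $G$. Indeed, their projections to the finite set of $G$--orbits of such directions give finitely many germs, and two $f$--orbits with the same projection are $G$--translates. Hence the elements of $\mc{D}$ based at $x$ fall into finitely many $V_i$--orbits. Pick a representative of each, and put in $\Sigma_i$ an element of $\Gamma^+$ fixing it. Equation~\eqref{eq:rho} now shows that our rate lies in $\mc{N}$.

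\smallskip
Finally, if $\delta,\delta'$ have distinct basepoints $x,y$, then~(W2) gives, termwise,
\[ \rho(\delta,\delta')=\rho(\delta,\overrightarrow{xy})+W([x,y])+\rho(\overrightarrow{yx},\delta'). \]
Subdivide $[x,y]$ as in Step~1, and apply Step~2 at $x$, at $y$ and at the cut points.
\end{proof}

\begin{lem}\label{lem:axis}
If $\alpha\in Gt$ is not elliptic, there is a germ of vertices $x\in X$ lying strictly between $\alpha^{-1}x$ and $\alpha x$. Moreover, no segment of $X$ contains all the points $x^j:=\alpha^{-j}x$ with $j\geq0$.
\end{lem}
\begin{proof}
Let $v$ be an $f$--orbit of vertices and let $x$ be the median of $\alpha^{-1}v,v,\alpha v$. Both $x$ and $\alpha x$ lie on $[v,\alpha v]$. Since $1+\vartheta$ is an order-preserving bijection of $\LL$, there is $s\geq0$ with $s+\vartheta s=d(v,\alpha v)$. If $s\leq d(v,x)$, the point of $[v,x]$ at distance $s$ from $v$ is fixed by $\alpha$. Hence $s>d(v,x)$, which means that $\alpha x\in(x,\alpha v]$ and $\alpha^{-1}x\in[\alpha^{-1}v,x)$. This proves the first assertion, and shows that the $x^j$ are distinct and aligned in their natural order.

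Suppose that the $x^j$ all lie on a segment, which we can take to be as in Lemma~\ref{lem:split}. All but finitely many lie in one piece $[z,z']$, where they move towards $z'$, say. As they are germs of vertices, this piece has unbounded length. So $\lambda>1$ and the piece is of kind~(L).

Write $d(x,\alpha x)=c\lambda^n+c'$ and, for large $j$, write $d(z,x^j)=c_j\lambda^n+c_j'$. Then $c'_{j+1}-c'_j=c'$. On the other hand, for large $n$,
\[ d\big(f(x^j_n),x^j_{n+1}\big)=(\lambda-1)|c'_j|. \]
The eventual value of the left-hand side is unchanged when $x^j$ is moved by $\Gamma$, so it does not depend on $j$. Hence $c'=0$ and $c>0$.

The segments $[x,z']$ and $[x,\alpha^{-1}z']$ both contain all $x^j$, and $d(x,x^j)=c\lambda^n(\lambda^{-1}+\dots+\lambda^{-j})$. The length of their overlap is an element of $\LL$, so it is at least $s':=c\lambda^n/(\lambda-1)-K$ for some constant $K$. Since $d(x,x^1)+\vartheta^{-1}s'=s'$, the point of the overlap at distance $s'$ from $x$ is fixed by $\alpha$. This is a contradiction.
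\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The $f$--orbit of a direction at a vertex lies in $\mc{D}$, so part~(1) follows from Lemma~\ref{lem:pairs}.

For part~(2), take an $f$--orbit of vertices $v$, and let $x$ be the median of $g^{-1}v,v,gv$. Then $x_n$ is a vertex on the axis of $\varphi^n(g)$. If $\delta\in\mc{D}$ points from $x$ to $gx$, then $\|\phi^n(g)\|\sim\rho(\delta_n,(g\delta)_n)$ by~(W3), and Lemma~\ref{lem:pairs} applies.

For part~(3), we attach to each $\alpha\in\Sigma$ a point $x\in X$, a germ $\eps\in\mc{D}$ based at $x$, and an $\alpha$--fixed germ of directions $\delta$. If $\alpha$ is elliptic, we let $\delta=\eps$ be the germ chosen earlier, and set $\mf{q}_\alpha:=[1]$.

If $\alpha=at$ is not elliptic, take $x$ from Lemma~\ref{lem:axis} and let $\eps$ point from $x$ to $\alpha^{-1}x$. By Lemma~\ref{lem:pairs}, the rate $[\rho(\eps_n,(\alpha\eps)_n)]$ equals $\mf{q}_\alpha$ or $\mf{q}_\alpha+\mf{e}$ for some $\mf{q}_\alpha\in\mc{N}$. Choose $N$ so that $x_i$ lies strictly between $(\alpha^{-1}x)_i$ and $(\alpha x)_i$ for all $i\geq N$. For $N\leq i\leq n$, set
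\[ g_{n,i}:=\big(\varphi^i(a)\varphi^{i+1}(a)\cdots\varphi^{n-1}(a)\big)^{-1},\qquad \delta_n:=g_{n,N}\,\eps_N. \]
The germ $\delta$ is fixed by $\alpha$. Since $g_{n,i+1}x_{i+1}=g_{n,i}(\alpha x)_i$, the segments $g_{n,i}[x_i,(\alpha^{-1}x)_i]$ for $i=n,n-1,\dots,N$ concatenate to a geodesic. This geodesic starts with $\eps_n$ and contains $\delta_n$. So~(W2) yields
\begin{equation}\label{eq:tail}
\rho(\delta_n,\eps_n)=\sum_{i=N}^{n-1}\rho\big(\eps_i,(\alpha\eps)_i\big).
\end{equation}
By~\eqref{eq:absorb}, the rate of this sequence is $\Sm_1\mf{q}_\alpha$ or $\Sm_1\mf{q}_\alpha+\mf{e}$. By steadiness, we get the same rate if we start from any $x^j$ in place of $x$.

Translating by $G$ gives such data for all conjugates of elements of $\Sigma$, with the same rates. To lighten notation, let $\alpha,\beta$ now be two such conjugates, with data $(x,\eps,\delta)$ and $(y,\eps',\delta')$. If $\alpha$ is not elliptic, the ray $\bigcup_j[x,x^j]$ lies in no segment, so it defines an $\alpha$--fixed end of $X$. The same goes for $\beta$.

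\smallskip
{\bf Case~1.} \emph{Neither $\alpha$ nor $\beta$ is elliptic, and they define the same end.}

Let $H$ be the $G$--stabiliser of this end. Each element of $H$ translates a terminal part of the ray by an element of $\LL$. This gives a homomorphism $H\to\LL$, which is injective because only the identity fixes two points. A nontrivial $h\in H$ has $hp$ strictly between $p$ and $h^2p$ for some $p\in X$. So $\varphi^n(h)$ is loxodromic in $T$ for large $n$, and hence so is $h$. Thus $H$ is abelian and acts freely on $T$, which makes it trivial or infinite cyclic.

Now $H$ contains $w:=\alpha\beta^{-1}$ and is normalised by $\beta$, so $\beta w\beta^{-1}=w^{\pm1}$. Therefore either $\alpha^n\beta^{-n}=w^n$ for all $n$, or $\alpha^n\beta^{-n}\in\{1,w\}$ for all $n$. The rate $\mf{d}(\alpha,\beta)$ is $[1]$ or $\Sm_1[1]$.

\smallskip
{\bf Case~2.} \emph{All other configurations.}

Each ray eventually leads away from any given point of $X$, and rays defining distinct ends eventually lead away from each other. So we can move $x,y$ along their rays, where these exist, to achieve the following. If $\alpha$ is not elliptic, then $x$ is strictly between $\alpha^{-1}x$ and $y$. If $\beta$ is not elliptic, then $y$ is strictly between $\beta^{-1}y$ and $x$. For large $n$, the edges of $\delta_n,\eps_n,\eps'_n,\delta'_n$ then lie in this order on a geodesic, possibly with repetitions. Hence
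\[ \rho(\delta_n,\delta'_n)=\rho(\delta_n,\eps_n)+\rho(\eps_n,\eps'_n)+\rho(\eps'_n,\delta'_n). \]
The left-hand side computes $\mf{d}(\alpha,\beta)$ by~\eqref{eq:rho}. The middle term on the right is described by Lemma~\ref{lem:pairs}. The other two vanish or are given by~\eqref{eq:tail}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)--(3)]
Part~(3) follows from Theorem~\ref{thm:tt}(1) and Proposition~\ref{prop:step}, since the $V_i$ can then be taken to be the $G_i$. For the other parts, we prove the following by induction on $\kappa:=k+m\geq1$.

\smallskip
\emph{There is a finite set $\Lambda$ of weak Perron numbers such that every finite $\Sigma\subseteq\Gamma^+$ admits a finite set $\mc{E}$ of rates of the form~\eqref{eq:form} with this property. If $\alpha,\beta$ are $G$--conjugates of elements of $\Sigma$, and $g\neq1$ is not conjugate into any $G_i$, then $\mf{d}(\alpha,\beta)$ and $[\|\phi^n(g)\|]$ are finite sums of elements of $\mc{P}\cup\mc{E}$.}

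\smallskip
This implies part~(2). In view of~\eqref{eq:word}, the case $\Sigma=\{t\}$ gives part~(1).

If $\kappa=1$, then either $G=G_1$ and there is nothing to prove, or $G\cong\Z$ and all rates are $[1]$ or $\Sm_1[1]$. Let $\kappa\geq2$. By Section~\ref{sub:general}, we can replace $\varphi$ by a power, because positive roots of weak Perron numbers are weak Perron. So we can assume that $\varphi$ has a train track as in Theorem~\ref{thm:tt}(2).

Each $V_i$ is a free product of a free group and conjugates of some of the $G_j$, with a strictly smaller value of $\kappa$. As $V_i$ is malnormal, $\phi|_{V_i}$ preserves the $V_i$--conjugacy classes of these conjugates. Let $\Lambda$ consist of $1$, $\lambda$ and the sets provided by the inductive hypothesis for the $V_i$.

Given $\Sigma$, apply the inductive hypothesis to the sets $\Sigma_i$ from Proposition~\ref{prop:step}. We obtain a finite set $\mc{E}'$ of rates $\Sm_\mu^j\mf{a}$, with $\mu\in\Lambda$, $1\leq j<\kappa$ and $\mf{a}\in\mc{P}$, such that every element of $\mc{N}$ is a finite sum of elements of $\mc{P}\cup\mc{E}'$. The same holds for $[\|\phi^n(g)\|]$ when $g$ is as above and elliptic in $T$, since the $V_i$ are retracts of $G$.

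By Proposition~\ref{prop:step}, we only need to account for the finitely many further rates $\mf{e}$, $\Sm_1[1]$ and $\Sm_1\mf{q}_\alpha$. Each of them is $[1]$, or arises by applying $\Sm_\lambda$ or $\Sm_1$ to an element of $\mc{N}$. By additivity and~\eqref{eq:absorb}, the latter are finite sums of rates $\Sm_\mu^j\mf{a}$ with $1\leq j\leq\kappa$. Adding these summands to $\mc{E}'$ gives $\mc{E}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Each of the three properties holds for a steady rate if and only if it holds for a sample. Each is preserved by finite sums and by the operators $\Sm_\lambda$. Each also passes from $\mf{v}$ to any rate between $\mf{v}$ and $\Sm_1\mf{v}$. So the property holds throughout $\mc{P}$ by Lemma~\ref{lem:affine}(2), and Theorem~\ref{thm:A} concludes.
\end{proof}

\section{Finitely presented groups}

Theorem~\ref{thm:C} will follow from the next proposition, which realises countably many rates at once.

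\begin{prop}\label{prop:realise}
Let $h_i\colon\Z\to\Z_{>0}$, for $i\in\N$, be functions such that $\mc{T}:=\{(i,n,N)\mid h_i(n)\leq N\}$ is recursively enumerable and, for some constant $C$,
\[ h_0(0)=1,\qquad h_i(n+n')\leq h_i(n)h_0(n'),\qquad \#\{n\mid h_i(n)\leq N\}\leq C^{i+N}. \]
Then there are a finitely presented group $G$, an automorphism $\varphi\in\Aut(G)$ and elements $g_i\in G$ such that $|\varphi^n(g_i)|\sim h_i(n)$ for each $i$, and $\Otop(\varphi)=[h_0(n)]$.
\end{prop}

\subsection{Length functions and embeddings}

A \emph{length function} on a group is a symmetric, subadditive map to $\R_{\geq0}$ that vanishes at the identity, and possibly elsewhere. On a finitely generated group, any length function is bounded by a multiple of word length.

\begin{lem}\label{lem:length}
Length functions on two groups that agree on a common subgroup extend to the amalgam. A length function extends to any multiple HNN extension along length-preserving isomorphisms, with value $0$ on the stable letters.
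\end{lem}
\begin{proof}
Define the length of an element as the infimum of the total lengths of its expressions as products of vertex-group elements and stable letters. By the normal form theorem, an expression for a vertex-group element reduces to that element by merging neighbouring terms, moving terms across the amalgamated subgroup, and removing pinches. None of these moves increases the total length.
\end{proof}

The following is a variant of the embedding theorem of \cite{HNN}.

\begin{lem}\label{lem:embed}
Let a group $P$ be generated by elements $p_w$, indexed by a subset $U$ of the free group $F(b,c)$. Then $P$ embeds in the group
\[ P^*:=\langle P,a,b,c,d\mid d(waw^{-1})d^{-1}=p_w\,waw^{-1},\ w\in U\rangle. \]
This is generated by $a,b,c,d$, and $p_w$ has length at most $4|w|+4$ in these generators.
\end{lem}
\begin{proof}
The elements $waw^{-1}$ freely generate a subgroup of $P\ast F(a,b,c)$. Projecting to $F(a,b,c)$ shows that so do the elements $p_wwaw^{-1}$. Hence $P^*$ is an HNN extension. The rest is clear.
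\end{proof}

\subsection{The construction}

We now prove Proposition~\ref{prop:realise}. We first build a countable group with a length function, which will give the lower bounds. We then keep finitely many of its relations, enough to give the upper bounds.

\smallskip
{\bf Step~1: a normed module.}
Choose a real number $\theta\geq\max h_0(\pm1)$ such that $q:=\theta+\theta^{-1}$ is an integer $\geq3$. The ring $R:=\Z[\theta]$ has additive basis $1,\theta$, and $\theta$ is a unit. Define length functions on $(R,+)$ by
\[ \nu_i(r):=\min\Big\{\sum_j|c_j|\,h_i(j)\ \Big|\ r=\sum_{j\in\Z}c_j\theta^j,\ c_j\in\Z\Big\}, \]
where the sums are finite. Our hypotheses give $\nu_i(rr')\leq\nu_i(r)\nu_0(r')$. We claim that
\begin{equation}\label{eq:nu}
\nu_i(\theta^n)=h_i(n).
\end{equation}
The relations $\theta^{j+1}-q\theta^j+\theta^{j-1}=0$ present the abelian group $R$. It follows that $\theta^j\mapsto\theta^{-|j|}/(\theta-\theta^{-1})$ defines a homomorphism $R\to\R/\Z$, as the $j$--th relation evaluates to $0$ for $j\neq0$ and to $-1$ for $j=0$. (This is the familiar homoclinic point of a hyperbolic toral automorphism.) If $\theta^n=\sum c_j\theta^j$, apply this homomorphism to $1=\sum c_j\theta^{j-n}$ and take distances to $\Z$. Since $\theta-\theta^{-1}>2$, we get $1\leq\sum|c_j|\theta^{-|j-n|}$. As $h_i(n)\theta^{-|j-n|}\leq h_i(j)$, this proves~\eqref{eq:nu}.

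Let $M$ be the $R$--module of functions $[0,\infty)\to R$ spanned by the indicators $\one_I$ of bounded intervals $I=[a,b)$ with rational endpoints. Set
\[ \mu(m):=\int_0^\infty\nu_{\lfloor\xi\rfloor}(m(\xi))\,d\xi,\qquad B:=\{m\in M\mid\mu(m)\leq1\}. \]
Then $\mu(rm)\leq\nu_0(r)\mu(m)$. The set $B$ is recursively enumerable, because $\mc{T}$ is. Finally, equip $A:=M\oplus\bigoplus_{j\in\Z}Re_j$ with the length function
\[ \ell\Big(m+\sum r_je_j\Big):=\max\Big\{\mu(m),\ \sum\nu_0(r_j)\Big\}. \]

\smallskip
{\bf Step~2: a countable group.}
Let $\Omega$ be the multiple HNN extension of $A$ with the following stable letters, acting by conjugation:
\begin{itemize}
\item a letter $s$, which fixes $M$ and takes each $re_j$ to $re_{j+1}$;
\item a letter $z$, which takes each $re_0$ to $r\one_{[0,1)}$;
\item for each finitely supported $u\colon\Z\to B$, a letter $t_u$, which takes each $re_j$ to $re_j+ru_j$.
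\end{itemize}
These isomorphisms preserve $\ell$; for $t_u$, this is because $\mu(\sum r_ju_j)\leq\sum\nu_0(r_j)$. By Lemma~\ref{lem:length}, $\ell$ extends to $\Omega$ and vanishes on the free subgroup $L$ generated by the stable letters. Killing $A$ retracts $\Omega$ onto $L$. We write $t_{m,m'}$ for $t_u$ when $u_0=m$, $u_1=m'$ and all other $u_j$ vanish.

For each of the four vectors
\[ \eps\in\{e_0,\ e_0-e_1,\ e_0+e_1,\ \theta e_0-e_1\}, \]
let $Z_\eps\leq L$ be the subgroup of elements centralising $R\eps$. It is recursively enumerable, since $\Omega$ has a recursively enumerable presentation and $R\eps$ is finitely generated. Embed it in a $4$--generated group $Z_\eps^*$ by Lemma~\ref{lem:embed}, using a computable enumeration. Let $L_1$ be obtained by amalgamating $L$ with each $Z_\eps^*$ over $Z_\eps$. This countable group has a recursively enumerable presentation.

For $(i,n,N)\in\mc{T}$, cut $[i,i+1)$ into consecutive equal intervals $I_0,\dots,I_{N-1}$. Define $u=u(i,n,N)$ by $u_j:=\theta^n\one_{I_j}$ for $0\leq j<N$, and $u_j:=0$ otherwise. We have $u_j\in B$ by~\eqref{eq:nu}.

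Enumerate $\mc{T}$ without repetitions, and apply Lemma~\ref{lem:embed} to $L_1$ with the following indexing. The $j$--th generator of $L_1$ gets the word $cb^j$. If $(i,n,N)$ is the $j$--th enumerated triple with the given values of $i$ and $N$, then $t_{u(i,n,N)}$ also gets the word $b^{i+1}cb^Nc\,\omega$, where $\omega$ spells $j$ in binary with digits $b,c$. Note that $j\leq C^{i+N}$ here. The group $L_1^*$ is finitely generated and recursively presented. By Higman's theorem \cite{Hig}, it embeds in a finitely presented group $K$. For some constant $C'$, we have
\begin{equation}\label{eq:short}
|t_{u(i,n,N)}|_K\leq C'(i+N).
\end{equation}

Now amalgamate $\Omega$ with each $Z_\eps^*\times R\eps$ over $Z_\eps\times R\eps$, giving $(p,r\eps)$ the length $\ell(r\eps)$. The resulting group $\Omega_1$ retracts onto $L_1$, so it contains $L_1$. Set $\Omega_2:=\Omega_1\ast_{L_1}K$. By Lemma~\ref{lem:length}, $\ell$ extends first to $\Omega_1$ and then to $\Omega_2$, vanishing on $K$.

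\smallskip
{\bf Step~3: the group $G$.}
In the free product $(Re_0\oplus Re_1)\ast K$, for $r\in R$ and $m\in B$, set
\[ x_j(r):=s^j(re_0)s^{-j},\qquad \langle m,r\rangle:=x_0(r)^{-1}\,t_{m,0}\,x_0(r)\,t_{m,0}^{-1}. \]
Let $G$ be the quotient by the following relations, for all $r\in R$ and the four vectors $\eps$:
\begin{equation}\label{eq:relations}
x_1(r)=re_1,\qquad [Z_\eps^*,r\eps]=1,\qquad zx_0(r)z^{-1}=\langle\one_{[0,1)},r\rangle.
\end{equation}
These hold in $\Omega_2$. So there is a homomorphism $\pi\colon G\to\Omega_2$, and it takes $\langle m,r\rangle$ to $rm$. Multiplication by $\theta$ on $Re_0\oplus Re_1$, together with the identity on $K$, permutes the relations. It therefore induces $\varphi\in\Aut(G)$, with $\varphi\langle m,r\rangle=\langle m,\theta r\rangle$.

\smallskip
{\bf Claim.} \emph{The first two families of relations in~\eqref{eq:relations} imply the following.
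\begin{enumerate}
\item[(i)] Each $\langle m,r\rangle$ commutes with $s$ and with all $x_j(r')$, and $t_ux_j(r)t_u^{-1}=x_j(r)\langle u_j,r\rangle$.
\item[(ii)] The map $r\mapsto\langle m,r\rangle$ is a homomorphism.
\item[(iii)] If $m,m',m+m'\in B$, then $\langle m+m',r\rangle=\langle m,r\rangle\langle m',r\rangle$.
\item[(iv)] If $m,\theta m\in B$, then $\langle\theta m,r\rangle=\langle m,\theta r\rangle$.
\end{enumerate}}

\smallskip\noindent
\emph{Proof of claim.}
Computing in $\Omega$, we see that $t_{0,0}$ and $t_{u_j,0}^{-1}s^{-j}t_us^j$ lie in $Z_{e_0}$. So the relations give
\[ \langle0,r\rangle=1,\qquad t_ux_j(r)t_u^{-1}=x_j(r)\cdot s^j\langle u_j,r\rangle s^{-j}. \]
The element $t_{m,m}\in Z_{e_0-e_1}$ commutes with $x_0(r)x_1(r)^{-1}$. By the last formula, this says that $\langle m,r\rangle$ commutes with $s$. Conjugating the relation $[x_0(r),x_1(r')]=1$ by $t_{m,0}$ shows that $\langle m,r\rangle$ commutes with $x_1(r')$, and hence with all $x_j(r')$. This proves~(i).

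For~(ii), conjugate $x_0(r+r')=x_0(r)x_0(r')$ by $t_{m,0}$ and use~(i). For~(iii), note that $t_{m+m',0}^{-1}t_{m,m'}\in Z_{e_0+e_1}$, so that $t_{m+m',0}$ and $t_{m,m'}$ conjugate $x_0(r)x_1(r)$ to the same element. For~(iv), note that $t_{m,\theta m}\in Z_{\theta e_0-e_1}$ commutes with $x_0(\theta r)x_1(r)^{-1}$.
\hfill$\blacksquare$

\smallskip
The first two families in~\eqref{eq:relations} are only needed for $r\in\{1,\theta\}$ and for the four generators of each $Z_\eps^*$. By~(ii), the third family is also only needed for $r\in\{1,\theta\}$. Thus $G$ is finitely presented.

\smallskip
{\bf Step~4: growth.}
For $N\geq h_i(n)$ and $u=u(i,n,N)$, set
\[ g_{i,n}(r):=\langle u_0,r\rangle\langle u_1,r\rangle\cdots\langle u_{N-1},r\rangle. \]
By~(iii), this element does not change when $N$ is replaced by a multiple, so it is independent of $N$. Taking $N$ large and using~(iv), we get $g_{i,n+1}(r)=g_{i,n}(\theta r)$. Hence $g_i:=g_{i,0}(1)$ satisfies $\varphi^n(g_i)=g_{i,n}(1)$.

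Since $\ell\circ\pi$ is a length function on $G$, Equation~\eqref{eq:nu} gives
\[ |\varphi^n(g_i)|\succeq\ell\big(\theta^n\one_{[i,i+1)}\big)=h_i(n). \]
Conversely, take $N=h_i(n)$ and consider $w:=x_0(1)x_1(1)\cdots x_{N-1}(1)=(x_0(1)s)^Ns^{-N}$. By~(i),
\[ \varphi^n(g_i)=w^{-1}t_uwt_u^{-1}. \]
Together with~\eqref{eq:short}, this shows that $|\varphi^n(g_i)|\preceq h_i(n)$.

Finally, $g_0=zx_0(1)z^{-1}$ because $h_0(0)=1$. So $G$ is generated by $g_0$, $\varphi(g_0)$ and the image of $K$, which $\varphi$ fixes pointwise. Hence $\Otop(\varphi)=[h_0(n)]$, and Proposition~\ref{prop:realise} is proved.\qed

\begin{rmk}\label{rmk:outer}
Extend $\varphi$ to $G\ast\langle y\rangle$ by fixing $y$. Then $\|\phi^n(g_iy)\|\sim h_i(n)$. So, in this group, each $[h_i(n)]$ lies in $\mc{G}(\varphi)\cap\mf{g}(\phi)$, and $\otop(\phi)=\Otop(\varphi)=[h_0(n)]$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
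For necessity, let $h(n)$ be $|\varphi^n(g)|$, or $\|\phi^n(g)\|$, or one of the two sequences defining the top rates, now with $n\in\Z$. Automorphisms are bi-Lipschitz, so $h(n\pm1)\leq Ch(n)$. Equality of words is recursively enumerable in a finitely presented group, and hence so is the condition $h(n)\leq N$. As $h$ is unbounded, the elements $\varphi^n(g)$ are pairwise distinct (respectively, so are their conjugacy classes, the $\varphi^n$, or the $\phi^n$). Counting words, or $S$--tuples of words, of length $\leq N$ gives the remaining condition. The two top sequences are submultiplicative.

For sufficiency, apply Proposition~\ref{prop:realise} and Remark~\ref{rmk:outer}. In part~(1), take $h_0(n)=C^{|n|}$ for a large integer $C$, and $h_i=h$ for $i\geq1$. In part~(2), redefine $h(0):=1$, which preserves the hypotheses, and take $h_i=h$ for all $i$.
\end{proof}

\subsection{Examples}\label{sub:examples}

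All groups below are finitely presented. Item numbers refer to \cite[Question~2.7]{Fio26}.

\begin{ex}[Items 3, 5, 6 and 7]
Apply Proposition~\ref{prop:realise} and Remark~\ref{rmk:outer} to the following functions, taking any unspecified $h_i$ equal to $h_0$.
\begin{itemize}
\item For $h_i(n)=\lceil2^{|n|/(i+1)}\rceil$, both $\mc{G}(\varphi)$ and $\mf{g}(\phi)$ are infinite.
\item For $h_0(n)=\lceil\pi^{|n|}\rceil$, the stretch factor $\sup_g\limsup_n\|\phi^n(g)\|^{1/n}$ is the transcendental number $\pi$.
\item Let $h_0(n)=4^{|n|}$ and $h_1(n)=2^{|n|+b(|n|)}$, where $b(n)$ counts the integers $1\leq j\leq n$ with $\lfloor\log_2j\rfloor$ even. For $g=g_1y$, neither $|\varphi^n(g)|^{1/n}$ nor $\|\phi^n(g)\|^{1/n}$ converges.
\item For $h_0(n)=2^{\lceil\sqrt{|n|}\rceil}$, the intermediate rate $[2^{\sqrt n}]$ is the maximum of both $\mc{G}(\varphi)$ and $\mf{g}(\phi)$.
\end{itemize}
\end{ex}

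\begin{ex}[Item 4]\label{ex:unsound}
The two top rates can differ even when both are at least exponential. Let $s_2(j)$ be the sum of the binary digits of $j$, and set $a(n):=\min_{j\geq n}(j+s_2(j))$. This function is computable, weakly increasing and subadditive, with $a(n)\geq n$. It equals $2^l+1$ on the interval $[2^l-l/2,2^l]$, because $s_2(2^l-j)\geq l-j+1$ for $1\leq j\leq l$.

Apply Remark~\ref{rmk:outer} with $h_i(n)=2^{a(|n|)}$ for all $i$, and let $\psi$ be $\varphi$ followed by conjugation by $g_0y$. Then $\psi^n(y)$ is the conjugate of $y$ by $g_0\,y\,\varphi(g_0)\,y\cdots y\,\varphi^{n-1}(g_0)$. Hence $|\psi^n(y)|\sim\sum_{j<n}h_0(j)$, and this sum is at least $\lfloor l/2\rfloor h_0(n)$ for $n=2^l$. In view of Theorem~\ref{thm:A}(4),
\[ \Otop(\psi)=\Sm_1\otop(\phi)\neq\otop(\phi)=\Otop(\varphi)\succeq[2^n]. \]
\end{ex}

\begin{ex}[Items 1 and 2]
The set $\mc{G}(\varphi)$ need not have a maximum, in which case it cannot contain $\Otop(\varphi)$. Let $N_l:=2^{5^l}$ and, for $i\in\Z/3\Z$, set
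\[ a_i(n):=\lceil\log_2(1+|n|)\rceil+\max_{l\equiv i\ ({\rm mod}\ 3)}\big\lceil\min\{|n|,N_l^2\}/N_l\big\rceil. \]
These are computable length functions on $\Z$ that vanish only at $0$, and whose balls grow at most exponentially. As in Bridson's construction, Olshanski\u{\i}'s theorem \cite[Theorem~2]{Ols} then gives finitely presented groups $H_i$ and elements $b_i\in H_i$ with $|b_i^n|\sim a_i(n)$. Consider the following HNN extension of $H_i\times\langle z_i\rangle$:
\[ Q_i:=\langle H_i,y_i,z_i\mid z_i\text{ is central},\ y_ib_iy_i^{-1}=b_iz_i\rangle. \]
Since $z_i^n=y_ib_i^ny_i^{-1}b_i^{-n}$, we have $|z_i^n|\preceq a_i(n)$.

Conversely, take a word of length $r$ representing $z_i^n$ and remove its pinches one at a time. Each removal deletes two letters $y_i^{\pm1}$, keeps all letters from $H_i$, and inserts some $z_i^{j}$ with $|b_i^j|_{H_i}\leq r$. So either $r\geq\sqrt n$, or one of these exponents has $|j|\geq\sqrt n$. Along the integers $n=2N_l^4$ with $l\equiv i$, this gives $|z_i^n|\succeq N_l$, whereas $a_{i'}(n)=o(N_l)$ for $i'\neq i$. Hence none of the three rates $\mf{z}_i:=[|z_i^{2n}|]$ is bounded by the sum of the other two.

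Each $Q_i$ has an involution fixing $H_i$ and inverting $y_i,z_i$. Let $G:=(Q_0\times Q_1\times Q_2)\rtimes(\Z/2\Z)^2$, where the three nontrivial elements of $(\Z/2\Z)^2$ act by these involutions on the three pairs of factors. Let $\varphi$ be conjugation by $z_0z_1z_2$. Depending on the image of $g$ in $(\Z/2\Z)^2$, the element $\varphi^n(g)g^{-1}$ is trivial or equal to $z_i^{2n}z_{i'}^{2n}$ for a pair $i\neq i'$. Therefore
\[ \mc{G}(\varphi)=\{[1],\ \mf{z}_0+\mf{z}_1,\ \mf{z}_0+\mf{z}_2,\ \mf{z}_1+\mf{z}_2\}, \]
and the last three rates are pairwise incomparable.
\end{ex}

\end{document}
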